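\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\de}{\delta}
\newcommand{\p}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\ro}{\varrho}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\pt}{\mathsf{p}}
\newcommand{\dg}{\mathsf{d}}
\newcommand{\cof}{\mathsf{cof}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\inj}{\hat{\otimes}_{\e}}
\newcommand{\proj}{\hat{\otimes}_{\pi}}
\newcommand{\tens}{\hat{\otimes}_{\alpha}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\n}[1]{\|#1\|}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem*{main_theorem}{Main Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
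\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{problem}{Question}

\begin{document}
\title[Uniform classification of tensor products]{The Szlenk power type and the uniform classification of tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B80, 46B28; Secondary 46B07, 46B20}

\begin{abstract}
We prove that the injective and projective tensor products of $\ell_p$ and $\ell_q$, where $1<p\leq q<\infty$, are pairwise not uniformly homeomorphic, and not even coarsely equivalent. This classifies the spaces of compact and of nuclear operators between reflexive $\ell_p$-spaces. The main step is a Ribe-type theorem for nonlinear factors of injective tensor products of separable spaces with Szlenk index $\omega$.
\end{abstract}
\maketitle

\section{Introduction}
A basic problem of nonlinear functional analysis is to decide which Banach spaces are uniformly homeomorphic ({\it cf.} \cite{BaL,BL}). Two general invariants are available. Ribe \cite{ribe} proved that uniformly homeomorphic spaces have, up to a constant, the same finite-dimensional subspaces. Godefroy, Kalton and Lancien \cite{gkl} proved that having Szlenk index $\omega$ is preserved, and so is the Szlenk power type. In this paper, starting from the work of Draga and Kochanek \cite{dk}, we solve the problem for tensor products of two reflexive $\ell_p$-spaces, where these two invariants do not suffice.

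All Banach spaces are real, all subspaces are closed, and $p'$ is the exponent conjugate to $p$. We write $B_X$ and $S_X$ for the unit ball and the unit sphere of $X$. Given $\e>0$, remove from $B_{X^\ast}$ all relatively weak$^\ast$-open subsets of diameter at most $\e$, and repeat this operation on what is left. The number of steps needed to reach the empty set is denoted by $\Sz(X,\e)$. We write $\Sz(X)\leq\omega$ if it is finite for every $\e$, and then the {\it Szlenk power type} of $X$ is
$$
\pt(X)=\lim_{\e\to0+}\frac{\log\Sz(X,\e)}{\abs{\log\e}}.
$$
It belongs to $[1,\infty)$ when $X$ is infinite-dimensional.

A map $f$ between Banach spaces is {\it coarse Lipschitz} if $\n{f(x)-f(x')}\leq L\n{x-x'}+L$ for some $L\geq1$ and all $x,x'$. It is a {\it coarse Lipschitz embedding} if $L$ can be chosen so that also $\n{f(x)-f(x')}\geq L^{-1}\n{x-x'}-L$. Spaces $X$ and $Y$ are {\it coarsely equivalent} if there are coarse Lipschitz maps $f\colon X\to Y$ and $g\colon Y\to X$ such that $gf-\mathrm{id}$ and $fg-\mathrm{id}$ are bounded. Every uniform homeomorphism between Banach spaces is a coarse equivalence. We denote the injective and projective tensor products by $\inj$ and $\proj$ (see \cite{ryan}).

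\begin{main_theorem}
Let $1<p\leq q<\infty$, $1<p_1\leq q_1<\infty$ and $\alpha,\alpha_1\in\{\e,\pi\}$. If the spaces $\ell_p\tens\ell_q$ and $\ell_{p_1}\hat{\otimes}_{\alpha_1}\ell_{q_1}$ are coarsely equivalent, in particular if they are uniformly homeomorphic, then
$$
\alpha=\alpha_1,\quad p=p_1\quad\mbox{and}\quad q=q_1.
$$
\end{main_theorem}

Since $\mathcal{K}(\ell_p,\ell_q)=\ell_{p'}\inj\ell_q$ and $\mathcal{N}(\ell_p,\ell_q)=\ell_{p'}\proj\ell_q$, we obtain the classification of the spaces of compact and of nuclear operators.

\begin{corollary*}
For $1<p,q,r,s<\infty$, the spaces $\mathcal{K}(\ell_p,\ell_q)$ and $\mathcal{K}(\ell_r,\ell_s)$ are uniformly homeomorphic if and only if they are linearly isometric, that is, if and only if $(r,s)$ equals $(p,q)$ or $(q',p')$. The same holds for $\mathcal{N}(\ell_p,\ell_q)$ and $\mathcal{N}(\ell_r,\ell_s)$.
\end{corollary*}

The linear structure of these spaces was studied by Samuel \cite{samuel} and by Arias and Farmer \cite{AF}, among others. Draga and Kochanek \cite{dk} proved the formula $\pt(X\inj Y)=\max\{\pt(X),\pt(Y)\}$, which was later refined by Causey \cite{causey} and by Garc\'{\i}a-Lirola and Raja \cite{GR}. Together with \cite{gkl}, it shows that the uniform structure of $\ell_p\inj\ell_q$ determines $\min\{p,q\}$. The difficulty lies in the other exponent. For instance, $\ell_3\inj\ell_4$ and $\ell_3\inj\ell_5$ have the same Szlenk power type, and both contain $c_0$. Hence every Banach space is finitely representable in both, and by Aharoni's theorem \cite{aharoni} each of them embeds into the other by a bi-Lipschitz map. So they cannot be separated by any obstruction to embeddings, such as those found for $\ell_p\oplus\ell_q$ by Kalton and Randrianarivony \cite{KR} in their continuation of \cite{JLS}. To our knowledge, even the Lipschitz classification of these spaces has not been obtained before.

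We shall therefore study factors rather than subspaces. Call $Z$ a {\it coarse factor} of $E$ if $Z\oplus W$ is coarsely equivalent to $E$ for some Banach space $W$. The next result says that, under a condition on the Szlenk power types, such a factor cannot use the copies of $\ell_r^n$ created by the tensor product.

\begin{theorem}\label{factor}
Let $X_1,\ldots,X_k$ and $Z$ be infinite-dimensional Banach spaces. Assume that $X_1,\ldots,X_k$ and $Z^\ast$ are separable, have Szlenk index at most $\omega$, and satisfy
\begin{equation}\label{pitt}
\frac1{\pt(X_i)}+\frac1{\pt(X_j)}+\frac1{\pt(Z^\ast)}>1\quad\mbox{for all }i\neq j.
\end{equation}
Suppose that $Z$ is a coarse factor of a subspace of $X_1\inj\ldots\inj X_k$. If $1\leq r<\infty$ and $\ell_r$ is finitely representable in $Z$, then $\ell_r$ is finitely representable in some $X_i$ for which
\begin{equation}\label{active}
\frac1{\pt(X_i)}+\frac1{\pt(Z^\ast)}\leq1.
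\end{equation}
\end{theorem}

Section~2 collects the standard facts that we need. In Section~3 we prove a linearization result whose constants do not depend on the number of maps and seminorms involved. In Section~4 we combine it with the Gorelik principle to prove Theorem~\ref{factor} and the injective case of the Main Theorem. Section~5 deals with the remaining cases, and Section~6 gives two more applications of Theorem~\ref{factor}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tools}
Let $\cof(X)$ be the family of finite codimensional subspaces of $X$. We use asymptotic uniform smoothness in the following form.

\begin{definition}
Let $1<a<\infty$. A Banach space $X$ has {\it property} $(\mathrm{S}_a)$ if there is $C\geq1$ such that for every compact set $K\subset B_X$ and every $\e>0$ one can find $X_0\in\cof(X)$ with
$$
\n{x+v}\leq1+\e+C\n{v}^a\quad\mbox{for all }x\in K,\ v\in X_0.
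$$
\end{definition}

\begin{lemma}[{{\it cf.} \cite[Prop.~2.8 and Thm.~4.8]{gkl}}]\label{renorm}
If $X$ is separable and infinite-dimensional, $\Sz(X)\leq\omega$ and $1<a<\pt(X)'$, then $X$ has an equivalent norm with property $(\mathrm{S}_a)$.
\end{lemma}
\begin{proof}
The cited results give an equivalent norm and a constant $C$ such that for all $x\in S_X$ and $t\in(0,1]$ some $X_0\in\cof(X)$ satisfies $\n{x+v}\leq1+Ct^a$ for $v\in tB_{X_0}$. By symmetry and convexity, this extends to all $x\in B_X$. Intersect the subspaces corresponding to the points of a finite $\e/2$-net of $K$ and to the numbers $t=2^{-j}\in[\e/2,1]$. This handles $\e/2<\n{v}<1$, and the triangle inequality handles all other $v$.
\end{proof}

By an $\ell_s$-{\it sum} we always mean an $\ell_s$-sum of a sequence of nonzero finite-dimensional spaces; for $s=\infty$ we take the $c_0$-sum. An $\ell_s$-sum $Z$ has $(\mathrm{S}_a)$ for all finite $a\in(1,s]$. If $1<s<\infty$, then $\pt(Z)=s'$ and $\pt(Z^\ast)=s$.

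Let $1\leq r<\infty$. By Krivine's theorem \cite{krivine}, $\ell_r$ is finitely representable in $X$ as soon as the spaces $\ell_r^n$ embed into $X$ with uniformly bounded distortion. This property is thus invariant under renorming. It also passes to finite codimensional subspaces, as one sees by taking disjoint blocks. By considering type and cotype we get, for $1<p<\infty$,
\begin{equation}\label{spectrum}
\ell_r\mbox{ is finitely representable in }\ell_p\quad\Longrightarrow\quad\min\{p,2\}\leq r\leq\max\{p,2\}.
\end{equation}
See \cite{AK,MS} for these notions.

Every coarse Lipschitz map $f$ is at bounded distance from a continuous one. Indeed, take $\sum_i\p_i(\cdot)f(x_i)$, where $(\p_i)$ is a locally finite partition of unity and $\p_i$ is supported in the unit ball around $x_i$. We may therefore assume that all our equivalences and embeddings are continuous. Put
$$
\lambda(f)=\lim_{R\to\infty}\,\sup\Bigl\{\frac{\n{f(x)-f(x')}}{\n{x-x'}}\colon\n{x-x'}\geq R\Bigr\}.
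$$

\begin{lemma}\label{chord}
Let $f\colon X\to Y$ be coarse Lipschitz, $\lambda=\lambda(f)$ and $\e>0$. There are arbitrarily large $t$ for which one can find $y_0\in X$ and $y\in S_X$ such that the map $\tilde f(w)=t^{-1}f(y_0+tw)$ satisfies
$$
\n{\tilde f(y)-\tilde f(-y)}>2\lambda-\e\quad\mbox{and}\quad\n{\tilde f(w)-\tilde f(w')}\leq\lambda\n{w-w'}+\e\quad(w,w'\in B_X).
$$
\end{lemma}
\begin{proof}
There is $M$ with $\n{f(x)-f(x')}\leq(\lambda+\e/4)\n{x-x'}+M$ for all $x,x'$. There are also pairs $y_0\pm ty$, with $\n{y}=1$ and $t\geq2M/\e$ as large as we please, whose images are at distance greater than $(2\lambda-\e)t$.
\end{proof}

Finally, let $\Omega$ be a compact metric space with a Borel probability measure. We equip $\Omega^m$ with the product measure $\PP$ and the normalized Hamming distance $h(\omega,\omega')=\frac1m\#\{i\colon\omega_i\neq\omega_i'\}$.

\begin{lemma}\label{levy}
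{\rm (a)} If the sets $A_m\subset\Omega^m$ are closed and $\inf_m\PP(A_m)>0$, then $h(\omega,A_m)\to0$ in probability as $m\to\infty$.

{\rm (b)} Let $C,\beta>0$ and $1\leq r<\infty$. If continuous functions $\psi_m\colon\Omega^m\to\R$ satisfy $\abs{\psi_m(\omega)-\psi_m(\omega')}\leq Ch(\omega,\omega')^{1/r}+\beta$, then $\PP(\abs{\psi_m-\E\psi_m}>3\beta)\to0$.
\end{lemma}
\begin{proof}
Part (a) follows from the concentration inequality $\PP(h(\omega,A)\geq t)\leq\PP(A)^{-1}e^{-mt^2}$ \cite[Prop.~2.1.1]{talagrand}. For (b), let $M_m$ be a median of $\psi_m$ and apply (a) to $\{\psi_m\leq M_m\}$ and $\{\psi_m\geq M_m\}$. We get $\PP(\abs{\psi_m-M_m}>\beta+\eta)\to0$ for each $\eta>0$. Since $\abs{\psi_m-M_m}\leq C+\beta$ everywhere, we also have $\limsup_m\abs{\E\psi_m-M_m}\leq\beta$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Linearization}
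Our geometric arguments will split a ball into finitely many pieces and embed each piece, up to an error $\de$, with respect to a maximum of finitely many seminorms. We shall have no control over these two finite numbers as $\de\to0$. It is therefore essential that the $\de$ below does not depend on them.

The proof borrows several ideas. Stabilization by concentration of measure is due to Milman ({\it cf.} \cite{MS}), the almost equidistributed vectors are modelled on Krivine's blocks \cite{krivine}, the torus is used much as in \cite{MN}, and smoothing followed by differentiation comes from Bourgain's proof of Ribe's theorem \cite{bourgain}.

\begin{proposition}\label{linear}
For all $1\leq r<\infty$, $n\in\N$, $L\geq1$ and $\e>0$ there is $\de>0$ with the following property. Let $Z$ and $V$ be Banach spaces with $\ell_r$ finitely representable in $Z$. Let $\mathcal{S}$ be a nonempty finite family of seminorms on $V$ dominated by the norm, and let $\mathcal{C}$ be a finite family of nonempty subsets of $V$. Suppose that $B_Z$ is the union of closed sets $A_1,\ldots,A_N$ and that $F_1,\ldots,F_N\colon B_Z\to V$ are continuous maps such that for each $l$ we have:
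\begin{itemize}
\item[{\rm (i)}] $\n{F_l(z)-F_l(z')}\leq L\n{z-z'}+\de$ for $z,z'\in B_Z$;
\item[{\rm (ii)}] $\max_{\nu\in\mathcal{S}}\nu(F_l(z)-F_l(z'))\geq\n{z-z'}-\de$ for $z,z'\in A_l$.
\end{itemize}
Then there are a linear operator $S\colon\ell_r^n\to V$ and a seminorm $\nu\in\mathcal{S}$ such that
$$
\tfrac1{10}\n{x}\leq\nu(Sx)\leq\n{Sx}\leq3L\n{x}\quad\mbox{for }x\in\ell_r^n,
$$
and $\abs{\dist(Se_i,C)-\dist(Se_j,C)}\leq\e$ for all $i,j\leq n$ and $C\in\mathcal{C}$.
\end{proposition}

\begin{proof}
{\it Step 1: choice of constants.} Put $\gamma=1/(120L)$, fix $T>1$ with $r\log T\geq2n\gamma^{-r}$, and define $\kappa>0$ by $\kappa^r=r\log T/(nT^r)$. Let $\sigma$, $J$, $R$ be independent random variables, where $\sigma$ is a symmetric sign, $J$ is uniform on $\{1,\ldots,n\}$, and $\PP(R>t)=t^{-r}$ for $t\geq1$. Set
$$
\xi=T^{-1}\sigma R\,\mathbf{1}_{\{R\leq T\}}\,e_J\in\R^n.
$$
Since $\E(R^r\mathbf{1}_{\{R\leq T\}})=r\log T$, we have $\E\abs{\langle x,\xi\rangle}^r=\kappa^r$ for every unit vector $x\in\ell_r^n$.

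For such an $x$ put $\eta=\sigma x_JR$ and $\zeta^x=T^{-1}\eta\,\mathbf{1}_{\{1<\abs{\eta}\leq T\}}$. The variable $\eta$ is symmetric, and for $t\geq1$ we have $\PP(\abs{\eta}>t)=\frac1n\sum_j\abs{x_j}^rt^{-r}=\frac1nt^{-r}$. Hence the law of $\zeta^x$ does not depend on $x$. Moreover, $T\abs{\langle x,\xi\rangle-\zeta^x}$ is at most $1$ if $R\leq T$, and at most $T$ otherwise. Therefore
\begin{equation}\label{equi}
\E\abs{\langle x,\xi\rangle-\zeta^x}^r\leq2T^{-r}\leq(\gamma\kappa)^r.
\end{equation}

Fix a smooth probability density $\chi$ on $\R^n$, supported in $\gamma B_{\ell_r^n}$ and invariant under permutations of the coordinates. Choose $K$ so that the directional derivatives satisfy $\int\abs{\partial_x\chi}\leq K$ and $\int\abs{\partial_x^2\chi}\leq K$ for all unit vectors $x\in\ell_r^n$. We take any $\de\in(0,1)$ with
\begin{equation}\label{delta}
(1+LK)\sqrt\de\leq L\kappa,\qquad(13+3K)\de\leq\kappa/20,\qquad6K\de\leq\e\kappa.
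\end{equation}

\smallskip
{\it Step 2: choice of a map and a seminorm.} Let $\T=\R/2\pi\mathbb{Z}$. Give $\Omega=\T\times\bigcup_j[-e_j,e_j]$ the product of the Haar probability measure and the law of $\xi$. We write points of $\Omega^m$ as $\omega=(\theta_i,\xi_i)_{i=1}^m$ and put $\theta=(\theta_i)_{i=1}^m$. We say that an event is {\it likely} if its probability tends to $1$ as $m\to\infty$.

Equip $\R^m$ with the norm $\abs{v}=(\frac1m\sum_i\abs{v_i}^r)^{1/r}$, and define a random operator $U\colon\ell_r^n\to\R^m$ by $Ux=(\langle x,\xi_i\rangle)_{i=1}^m$. The vectors $Ue_j$ are disjointly supported, so $\n{U}=\max_j\abs{Ue_j}\leq1$. By the law of large numbers, $\n{U}\to\kappa$ in probability. Thus $\n{U}\leq2\kappa$ is likely, and $\E\n{U}\leq2\kappa$ for large $m$.

Choose a linear map $\iota\colon\R^m\to Z$ with $\frac12\abs{v}\leq\n{\iota v}\leq\abs{v}$, and define $\p\colon\T^m\to B_Z$ by $\p(\theta)=\iota((\sin\theta_i)_{i=1}^m)$. Pick $l=l(m)$ with $\PP(\p(\theta)\in A_l)\geq1/N$, and put $H=F_l\circ\p$. By (i),
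\begin{equation}\label{H}
\n{H(\theta+v)-H(\theta)}\leq L\abs{v}+\de,\qquad\n{H(\theta)-H(\theta')}\leq2Lh(\theta,\theta')^{1/r}+\de.
\end{equation}
Write $D_x=H(\theta+Ux)-H(\theta)$.

Lemma~\ref{levy}(a) shows that $\dist(\p(\theta),A_l)\to0$ in probability. The same holds for $\p(\theta+Ue_1)$, because $\theta+Ue_1$ has the same law as $\theta$. For $\abs{t}\leq1$ we have
$$
\abs{\sin(s+t)-\sin s}\geq0.95\,\abs{t}\,\abs{\cos(s+t/2)},
$$
and the $L_r(\T)$-norm of the cosine is at least $2/\pi$. Since $0.95/\pi>0.3$, the law of large numbers shows that $\n{\p(\theta+Ue_1)-\p(\theta)}$ is likely to exceed a fixed number larger than $0.3\kappa$. Apply (ii) to nearby points of $A_l$, and then use (i) twice. We see that it is likely that
$$
\max_{\nu\in\mathcal{S}}\nu(D_{e_1})\geq0.3\kappa-3\de.
$$
By \eqref{H} and Lemma~\ref{levy}(b), it is also likely that each of the finitely many variables $\nu(D_{e_1})$ is within $6\de$ of its mean. So for large $m$ we can fix $\nu=\nu_m\in\mathcal{S}$ with $\E\nu(D_{e_1})\geq0.3\kappa-9\de$.

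This one seminorm works in every direction. Indeed, let $\n{x}=1$. Couple each $\xi_i$ with a copy $\zeta_i^x$ of $\zeta^x$ as in Step~1, independently for different $i$ and independently of $\theta$. By \eqref{equi} and \eqref{H}, $\E\nu(D_x)$ differs by at most $L\gamma\kappa+\de$ from $\E\nu\bigl(H(\theta+(\zeta_i^x)_{i=1}^m)-H(\theta)\bigr)$, which does not depend on $x$. Consequently,
\begin{equation}\label{mean}
\E\nu(D_x)\geq(0.3-2L\gamma)\kappa-11\de\quad\mbox{whenever }\n{x}=1.
\end{equation}

\smallskip
{\it Step 3: differentiation.} Define a smooth map $\Phi_\omega\colon\ell_r^n\to V$ and an operator $S_\omega$ by
$$
\Phi_\omega(x)=\int H\bigl(\theta+U(x+y)\bigr)\chi(y)\,\mathrm{d}y,\qquad S_\omega=\kappa^{-1}\Phi_\omega'(0).
$$
Let $\n{x}=1$. Since $\n{H-F_l(0)}\leq2L$ everywhere, we have $\n{\partial_x^2\Phi_\omega}\leq2LK$. Also, $\n{\Phi_\omega(tx)-\Phi_\omega(0)}\leq tL\n{U}+\de$ for $t>0$. Taylor's formula with $t=\sqrt\de$ gives
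$$
\kappa\n{S_\omega x}\leq L\n{U}+(1+LK)\sqrt\de.
$$
By \eqref{delta}, it is likely that $\n{S_\omega}\leq3L$.

For a fixed $t$, replacing $\theta$ by $\theta+tUx$ preserves the law of $\omega$. Thus $\Phi_\omega'(tx)$ has the same law as $\kappa S_\omega$. Moreover, $\n{\Phi_\omega(y)-H(\theta+Uy)}\leq L\gamma\n{U}+\de$ for all $y$. Integrating over $t\in[0,1]$ and using \eqref{mean}, we get for large $m$
$$
\kappa\,\E\nu(S_\omega x)\geq\E\nu\bigl(\Phi_\omega(x)-\Phi_\omega(0)\bigr)\geq(0.3-6L\gamma)\kappa-13\de=\frac\kappa4-13\de.
$$
Next, $\kappa S_\omega x=-\int H(\theta+Uy)\,\partial_x\chi(y)\,\mathrm{d}y$, so \eqref{H} yields
$$
\n{S_\omega x-S_{\omega'}x}\leq\kappa^{-1}K\bigl(2Lh(\omega,\omega')^{1/r}+\de\bigr).
$$
By Lemma~\ref{levy}(b), each of the variables $\nu(S_\omega x)$ and $\dist(S_\omega x,C)$ is likely to be within $3K\de/\kappa$ of its mean.

In view of \eqref{delta}, it is therefore likely that $\nu(S_\omega x)\geq1/5$ for all $x$ in a fixed finite $1/(30L)$-net of the unit sphere of $\ell_r^n$. Together with $\n{S_\omega}\leq3L$, this gives $\nu(S_\omega x)\geq1/10$ on the whole sphere. Finally, $\chi$ and the law of $\xi$ are invariant under permutations, so $S_\omega e_1,\ldots,S_\omega e_n$ have the same law. Hence it is likely that
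$$
\abs{\dist(S_\omega e_i,C)-\dist(S_\omega e_j,C)}\leq6K\de/\kappa\leq\e\quad\mbox{for all }i,j\leq n,\ C\in\mathcal{C}.
$$
For large $m$ some $\omega$ belongs to all of these finitely many events, and we take $S=S_\omega$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The injective case}
We begin by refining the formula of Draga and Kochanek. Estimate \eqref{P1} below is its known isometric counterpart ({\it cf.} \cite{causey,GR}). Estimate \eqref{P2} says that the norm is smoother than that, apart from the contribution of finitely many operators into the spaces $X_i$.

\begin{lemma}\label{tensor}
Suppose that $X_i$ is infinite-dimensional and has $(\mathrm{S}_{a_i})$ for $1\leq i\leq k$, and put $a=\min_ia_i$. Let $I\subset\{1,\ldots,k\}$ and $1<c<\infty$ satisfy
\begin{equation}\label{expo}
\frac1{c'}\leq\frac1{a_i'}+\frac1{a_j'}\quad\mbox{for }i\neq j,\qquad\frac1{c'}\leq\frac1{a_i'}\quad\mbox{for }i\notin I.
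\end{equation}
Let $E$ be a subspace of $X_1\inj\ldots\inj X_k$. Then there is a constant $C$ with the following property. For all $y\in S_E$ and $\e\in(0,1)$ there are $E_0\in\cof(E)$ and a finite family $\mathcal{T}$ of operators of norm at most $1$, each mapping $E$ into some $X_i$ with $i\in I$, such that for $u\in E_0$ we have
\begin{align}
\n{y+u}&\leq1+\e+C\n{u}^a,\label{P1}\\
\n{y+u}&\leq1+\e+C\n{u}^c+C\abs{u}_{\mathcal{T}}.\label{P2}
\end{align}
Here $\abs{u}_{\mathcal{T}}=\max_{T\in\mathcal{T}}\n{Tu}$, which is understood as $0$ if $\mathcal{T}=\varnothing$.
\end{lemma}

\begin{proof}
We regard tensors as $k$-linear forms on $X_1^\ast\times\ldots\times X_k^\ast$. Fixing all the arguments but the $i$th produces a vector of $X_i$. Let $K_i\subset B_{X_i}$ be the closure of the set of vectors obtained in this way from $y$ and from arguments of norm at most $1$. It is compact, because $y$ is a limit of finite sums of elementary tensors. Let $Y_i\in\cof(X_i)$ correspond to $K_i$ and $\e$ in property $(\mathrm{S}_{a_i})$, whose constant we denote by $C_i$. The annihilators $Y_i^\perp$ are finite-dimensional, so
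$$
E_0=\bigl\{u\in E\colon u\mbox{ vanishes on }Y_1^\perp\times\ldots\times Y_k^\perp\bigr\}
$$
belongs to $\cof(E)$. In the unit ball of each $Y_j^\perp$ choose a finite set $\Gamma_j$ whose convex hull contains $\frac12B_{Y_j^\perp}$. Let $\mathcal{T}$ consist of the operators
$$
u\mapsto u(f_1,\ldots,f_{i-1},\,\cdot\,,f_{i+1},\ldots,f_k)\in X_i\qquad(i\in I,\ f_j\in\Gamma_j).
$$

Fix $x_i^\ast\in B_{X_i^\ast}$ for $1\leq i\leq k$ and put $\eta=1+\e-y(x_1^\ast,\ldots,x_k^\ast)\in(0,3)$. For each $i$ there is $x_i\in K_i$ with $x_i^\ast(x_i)=1+\e-\eta$. If $v\in Y_i$ and $\n{v}=\eta^{1/a_i}$, then
$$
x_i^\ast(v)\leq\n{x_i+v}-x_i^\ast(x_i)\leq(1+C_i)\eta.
$$
Since $\dist(x_i^\ast,Y_i^\perp)$ is the norm of $x_i^\ast$ on $Y_i$, we can write $x_i^\ast=f_i+g_i$ with
$$
f_i\in Y_i^\perp,\qquad\n{f_i}\leq2,\qquad\n{g_i}\leq\min\bigl\{1,(1+C_i)\eta^{1/a_i'}\bigr\}.
$$
For $u\in E_0$, expand $u(f_1+g_1,\ldots,f_k+g_k)$ into $2^k$ terms. The term containing no $g_i$ vanishes. Each of the others is $O(\n{u}\eta^{1/a'})$, where the constants depend only on $k$ and the $C_i$. Furthermore, a term containing exactly one $g_i$, with $i\in I$, is $O(\abs{u}_{\mathcal{T}})$. By \eqref{expo}, all the remaining terms are $O(\n{u}\eta^{1/c'})$. Hence, for a suitable constant $M$,
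$$
(y+u)(x_1^\ast,\ldots,x_k^\ast)\leq1+\e-\eta+M\min\bigl\{\n{u}\eta^{1/a'},\ \n{u}\eta^{1/c'}+\abs{u}_{\mathcal{T}}\bigr\}.
$$
It remains to apply Young's inequality $M\n{u}\eta^{1/s'}\leq\eta+M^s\n{u}^s$ with $s=a$ and $s=c$.
\end{proof}

The proof of Theorem~\ref{factor} has three steps. The first uses an almost extremal chord, in the spirit of the differentiability arguments of \cite{JLPS}, to control the equivalence on a ball of a finite codimensional subspace. The second is the fixed point argument behind the Gorelik principle \cite{gorelik,JLS,gkl}. It moves points of $Z$ into that ball by translations which vary from point to point, but stay in a compact set. In the third step Proposition~\ref{linear} allows us to use a single translation and a single operator from $\mathcal{T}$.

\begin{proof}[Proof of Theorem~\ref{factor}]
Let $I$ be the set of those $i$ which satisfy \eqref{active}. By \eqref{pitt}, we can choose $a_i\in(1,\pt(X_i)')$ and $b\in(1,\pt(Z^\ast)')$ so that $1/b<1/a_i'+1/a_j'$ for $i\neq j$, and $1/b<1/a_i'$ for $i\notin I$. Then \eqref{expo} holds for some $c>b'$. Put $a=\min_ia_i$.

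By Lemma~\ref{renorm}, we may assume that $X_i$ has $(\mathrm{S}_{a_i})$ and that $Z^\ast$ carries an equivalent norm with $(\mathrm{S}_b)$. We give $Z$ the equivalent norm $\n{z}=\sup\{z^\ast(z)\colon z^\ast\in B_{Z^\ast}\}$, where $B_{Z^\ast}$ is the new unit ball. We shall not need the new norm of $Z^\ast$ to be a dual norm.

Let $E$ be a subspace of $X_1\inj\ldots\inj X_k$, and let continuous maps $f\colon Z\oplus_\infty W\to E$ and $g\colon E\to Z\oplus_\infty W$ form a coarse equivalence. Choose $L\geq1$ which serves as a coarse Lipschitz constant for both and which bounds $gf-\mathrm{id}$ and $fg-\mathrm{id}$. Let $G\colon E\to Z$ be the first coordinate of $g$, and put $\lambda=\lambda(G)\leq L$.

Take parameters $\tau\in(0,1)$ and $\ro\in(0,\tau/4)$, with $\ro$ so small that $\e:=\ro^a\leq\ro/12$. We shall fix $\tau$ in Step~1 and let $\ro\to0$ at the end. The constants implicit in $O(\cdot)$ depend on neither of them.

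Apply Lemma~\ref{chord} to $G$, with $t\geq L/\e$. Replace $g(w)$ by $t^{-1}g(y_0+tw)$ and $f(x)$ by $t^{-1}(f(tx)-y_0)$, and change $G$ accordingly. Now $f$ and $g$ are $L$-Lipschitz up to an additive error $\e$, the maps $gf-\mathrm{id}$ and $fg-\mathrm{id}$ are bounded by $\e$, and there are $y\in S_E$ and $z^\ast\in B_{Z^\ast}$ with
\begin{equation}\label{extremal}
z^\ast\bigl(G(y)-G(-y)\bigr)>2\lambda-\e,\qquad\n{G(w)-G(w')}\leq\lambda\n{w-w'}+\e\quad(w,w'\in B_E).
\end{equation}
Let $E_0$ and $\mathcal{T}$ be given by Lemma~\ref{tensor} for $y$ and $\e$. Using $(\mathrm{S}_b)$, choose $M\in\cof(Z^\ast)$ such that
\begin{equation}\label{dualsmooth}
\n{z^\ast+v^\ast}\leq1+\e+O(\n{v^\ast}^b)\quad\mbox{for }v^\ast\in M.
\end{equation}
Define a seminorm on $Z$ by $\mu(z)=\sup\{v^\ast(z)\colon v^\ast\in B_M\}$. It equals $\dist(z,M^\perp)$, computed in the dual of the renormed space $Z^\ast$. There is $Z_0\in\cof(Z)$ such that
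\begin{equation}\label{norming}
\tfrac13\n{z}\leq\mu(z)\leq\n{z}\quad\mbox{for }z\in Z_0.
\end{equation}
Indeed, take finitely many elements of $B_{Z^\ast}$ which norm the finite-dimensional space $M^\perp$ up to a factor of $2$, and let $Z_0$ be the intersection of their kernels. For $z\in Z_0$ and $v\in M^\perp$ we have $\n{v}\leq2\n{z-v}$, whence $\n{z}\leq3\n{z-v}$.

\smallskip
{\it Step 1: an estimate on a finite codimensional ball.} We claim that there is $C_1$, independent of $\tau$ and $\ro$, such that for all $w,w'\in\ro B_{E_0}$ we have
\begin{equation}\label{robust}
\mu\bigl(G(w)-G(w')\bigr)\leq C_1\tau^{c/b'-1}\n{w-w'}+C_1\tau^{-c/b}\bigl(\abs{w-w'}_{\mathcal{T}}+\e\bigr).
\end{equation}
We may assume that $u=w-w'\neq0$. Put $h=\n{u}/\tau\leq1/2$ and $v=w'-hy\in B_E$. Let $x$ be either $w$ or $w'$, and consider the path $-y$, $v$, $x$, $y$. By \eqref{P1},
$$
\n{v+y}=(1-h)\Bigl\|y+\frac{w'}{1-h}\Bigr\|\leq1-h+O(\e),\qquad\n{y-x}\leq1+O(\e).
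$$
Thus \eqref{extremal} shows that $\Delta_x=G(x)-G(v)$ satisfies
$$
z^\ast(\Delta_x)\geq2\lambda-\e-\n{G(y)-G(x)}-\n{G(v)-G(-y)}\geq\lambda h-O(\e).
$$
On the other hand, $x-v$ equals $h(y+u/h)$ or $hy$, and $\n{u/h}=\tau$. Hence \eqref{extremal} and \eqref{P2} give
$$
\n{\Delta_x}\leq2\lambda h+\e\quad\mbox{and}\quad\n{\Delta_x}\leq\lambda h+O\bigl(h\tau^c+\abs{u}_{\mathcal{T}}+\e\bigr).
$$
Evaluate $z^\ast+\tau^{c/b}v^\ast$ at $\Delta_x$ and take the supremum over $v^\ast\in B_M$. By \eqref{dualsmooth}, we obtain
$$
\tau^{c/b}\mu(\Delta_x)\leq\bigl(1+\e+O(\tau^c)\bigr)\n{\Delta_x}-z^\ast(\Delta_x)\leq O\bigl(h\tau^c+\abs{u}_{\mathcal{T}}+\e\bigr).
$$
Since $G(w)-G(w')=\Delta_w-\Delta_{w'}$ and $h\tau^{c-c/b}=\tau^{c/b'-1}\n{u}$, the claim follows. As $c>b'$, we can now fix $\tau$ so that $C_1L\tau^{c/b'-1}\leq1/6$.

\smallskip
{\it Step 2: moving into that ball.} Let $Q\colon E\to E/E_0$ be the quotient map. By the Bartle--Graves theorem (see \cite[Ch.~1]{BL}), it has a continuous right inverse $\beta$ with $\n{\beta(v)}\leq2\n{v}$. Let $D$ be the closed ball of radius $\ro/3$ about $0$ in the finite-dimensional space $E/E_0$, and put $\sigma=\ro/(6L)$. For $z\in B_{Z_0}$ define
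$$
\Psi_z(v)=f\bigl(g(\beta(v))+\sigma z\bigr)\qquad(v\in D).
$$
Then $\n{\Psi_z(v)-\beta(v)}\leq L\sigma+2\e\leq\ro/3$. In particular $\n{\Psi_z(v)}\leq\ro$, and
$$
v\mapsto v-Q\Psi_z(v)=Q\bigl(\beta(v)-\Psi_z(v)\bigr)
$$
is a continuous map of $D$ into itself. By Brouwer's theorem it has a fixed point $v$, and for this $v$ we have $\Psi_z(v)\in\ro B_{E_0}$.

Let $\{x_1,\ldots,x_N\}$ be an $\e$-net of the compact set $g(\beta(D))$. We have just shown that $B_{Z_0}$ is covered by the closed sets
$$
A_l=\bigl\{z\in B_{Z_0}\colon\dist\bigl(f(x_l+\sigma z),\ro B_{E_0}\bigr)\leq2L\e\bigr\}\qquad(1\leq l\leq N).
$$

\smallskip
{\it Step 3: linearization.} Let $z,z'\in A_l$ and $u=f(x_l+\sigma z)-f(x_l+\sigma z')$, so that $\n{u}\leq L\sigma\n{z-z'}+\e$. Choose $w,w'\in\ro B_{E_0}$ within $3L\e$ of $f(x_l+\sigma z)$ and $f(x_l+\sigma z')$, respectively. Then $w-w'=u+O(\e)$. Since $gf-\mathrm{id}$ is bounded by $\e$, we also have $G(w)-G(w')=\sigma(z-z')+O(\e)$. Therefore \eqref{norming}, \eqref{robust} and the choice of $\tau$ give
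$$
\frac\sigma3\n{z-z'}\leq\frac\sigma6\n{z-z'}+C_2\bigl(\abs{u}_{\mathcal{T}}+\e\bigr),
$$
where $C_2\geq1$ does not depend on $\ro$. It follows that the maps
$$
F_l\colon B_{Z_0}\to E,\qquad F_l(z)=6C_2\sigma^{-1}f(x_l+\sigma z),
$$
satisfy conditions (i) and (ii) of Proposition~\ref{linear}, with $6C_2L$ in place of $L$ and with the error
$$
6C_2\e/\sigma=36C_2L\ro^{a-1}.
$$
Here $\mathcal{S}$ consists of the zero seminorm and the seminorms $u\mapsto\n{Tu}$ for $T\in\mathcal{T}$, and $\mathcal{C}=\varnothing$.

The space $\ell_r$ is finitely representable in $Z_0$, and the error tends to $0$ with $\ro$. Given $n\in\N$, we can thus apply Proposition~\ref{linear} for $\ro$ small enough. The seminorm that it provides is nonzero. So we obtain $S\colon\ell_r^n\to E$ and $T\in\mathcal{T}$ such that $TS$ embeds $\ell_r^n$ into some $X_i$, $i\in I$, with distortion at most $180C_2L$. One index $i$ occurs for infinitely many $n$, and Krivine's theorem completes the proof.
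\end{proof}

We now describe the factors to which the theorem will be applied. Let $E=\ell_p\tens\ell_q$, where $1<p\leq q<\infty$. Define the {\it diagonal exponent} $\dg(E)\in[1,\infty]$ by
$$
\frac1{\dg(E)}=\max\Bigl\{0,\frac1p+\frac1q-1\Bigr\}\ \mbox{ if }\alpha=\e,\qquad\frac1{\dg(E)}=\min\Bigl\{1,\frac1p+\frac1q\Bigr\}\ \mbox{ if }\alpha=\pi.
$$
Note that $\dg(E)>q$ in the first case and $\dg(E)<p$ in the second. For $A\subset\N$, let $R_A$ be the projection of $E$ which keeps the matrix entries indexed by $A\times A$. The following facts are well known ({\it cf.} \cite{AF}).

\begin{lemma}\label{diagonal}
For pairwise disjoint sets $A_1,\ldots,A_m\subset\N$ and $u\in E$ we have
\begin{equation}\label{blocks}
\bigl\|(\n{R_{A_j}u})_{j=1}^m\bigr\|_{\dg(E)}=\Bigl\|\sum_{j=1}^mR_{A_j}u\Bigr\|\leq\n{u}.
\end{equation}
Moreover, $E$ has a complemented subspace $D(E)$ which is an $\ell_{\dg(E)}$-sum and in which $\ell_1$ is finitely representable.
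\end{lemma}
\begin{proof}
We may assume that $u$ is a finite matrix. The inequality follows by averaging $(\Lambda\otimes\Lambda)u$ over the operators $\Lambda$ of multiplication by $\sum_j\pm\mathbf{1}_{A_j}$. If $\alpha=\e$, the middle term of \eqref{blocks} is the supremum of $\sum_j\n{R_{A_j}u}s_jt_j$ over $(s_j)\in B_{\ell_{p'}}$ and $(t_j)\in B_{\ell_{q'}}$. By H\"older's inequality this supremum equals the left-hand side. The case $\alpha=\pi$ follows by duality, since the block diagonal projection is contractive and $\dg(\ell_p\proj\ell_q)$ is conjugate to $\dg(\ell_{p'}\inj\ell_{q'})$.

Taking $\#A_m=m$ for all $m\in\N$, we see that the $\ell_{\dg(E)}$-sum $D(E)$ of the spaces $\ell_p^m\tens\ell_q^m$ is complemented in $E$. By Dvoretzky's theorem, for every $n$ and large $m$ the space $\ell_p^m\inj\ell_q^m$ contains an almost isometric copy of $\ell_2^n\inj\ell_2^n$, and hence of its diagonal $\ell_\infty^n$. This settles the case $\alpha=\e$. The same argument gives copies of $\ell_\infty^n$ in $\ell_{p'}^m\inj\ell_{q'}^m$. They are almost $1$-complemented, so the dual space $\ell_p^m\proj\ell_q^m$ contains an almost isometric copy of $\ell_1^n$.
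\end{proof}

\begin{proof}[Proof of Main Theorem (the injective case)]
Suppose that $E=\ell_p\inj\ell_q$ and $E_1=\ell_{p_1}\inj\ell_{q_1}$ are coarsely equivalent. Let $Z$ be a complemented subspace of $E$ which is an $\ell_s$-sum with $1<s<\dg(E_1)$, and let $\ell_r$ be finitely representable in $Z$. Then $Z$ is a coarse factor of $E_1$, and \eqref{pitt} holds because $1/p_1'+1/q_1'+1/s>1$. Condition \eqref{active} means $p_1\leq s$ for the space $\ell_{p_1}$, and $q_1\leq s$ for $\ell_{q_1}$. So Theorem~\ref{factor} and \eqref{spectrum} give
\begin{equation}\label{test}
p_1\leq s\quad\mbox{and}\quad1<r\leq\max\{q_1,2\}.
\end{equation}

If $p<p_1$, then $Z=\ell_p$ violates \eqref{test}. If $\dg(E)<\dg(E_1)$, then $Z=D(E)$ violates it with $r=1$. By symmetry, we conclude that $p=p_1$ and $\dg(E)=\dg(E_1)$. If the diagonal exponent is finite, this implies $q=q_1$. If it is infinite, then $q,q_1\geq2$, and \eqref{test} applied to $Z=\ell_q$ and $r=q$ gives $q\leq q_1$. By symmetry again, $q=q_1$.
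\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The projective case}
When the diagonal exponent is finite, there are obstructions even to embeddings, and no topological argument is needed. The next lemma is a form of the approximate midpoint principle, which goes back to Enflo ({\it cf.} \cite{bourgain,JLS,KR}).

\begin{lemma}\label{midpoint}
Let $1\leq c<a<\infty$ and $\kappa>0$. Let $P_N$ and $Q_N$ be operators on a Banach space $E$ such that for all $u\in E$ we have $P_Nu\to u$ and
\begin{equation}\label{lower}
\n{P_Nu}^c+\kappa\n{Q_Nu}^c\leq\n{u}^c\qquad(N\in\N).
\end{equation}
Suppose that an infinite-dimensional space $Z$ has $(\mathrm{S}_a)$ and coarse Lipschitz embeds into $E$. Then there is $L\geq1$ such that for every $\de>0$ there are $N\in\N$, $Z_0\in\cof(Z)$ and a continuous map $F\colon B_{Z_0}\to(\mathrm{id}-Q_N)E$ with
$$
\n{z-z'}-\de\leq\n{F(z)-F(z')}\leq L\n{z-z'}+\de\qquad(z,z'\in B_{Z_0}).
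$$
\end{lemma}
\begin{proof}
Multiplying the embedding by a constant, we get a continuous map $f\colon Z\to E$ and $L\geq1$ with $\n{z-z'}-L\leq\n{f(z)-f(z')}\leq L\n{z-z'}+L$. Thus $\lambda=\lambda(f)\in[1,L]$. Let $\ro\in(0,1)$ and $\e=\ro^a$. Replace $f$ by the map $\tilde f$ from Lemma~\ref{chord}, with $t\geq L/\e$, and let $y\in S_Z$ be the corresponding vector. The additive errors in the two inequalities above are now at most $\e$.

By \eqref{lower}, $Q_Nu\to0$ for every $u$. So we can choose $N$ with
$$
\n{P_N(f(y)-f(-y))}>2\lambda-\e\quad\mbox{and}\quad\n{Q_Nf(\pm y)}\leq\e.
$$
By $(\mathrm{S}_a)$, there is $Z_0\in\cof(Z)$ such that $\n{w\pm y}\leq1+O(\e)$ for $w\in\ro B_{Z_0}$, with a constant independent of $\ro$. For such $w$, both vectors $f(w)-f(\pm y)$ have norm at most $\lambda+O(\e)$. One of them, say $u$, satisfies $\n{P_Nu}\geq\lambda-\e$. Now \eqref{lower} gives $\n{Q_Nu}=O(\e^{1/c})$, and hence $\n{Q_Nf(w)}=O(\ro^{a/c})$. Since $a>c$, the map $F(z)=\ro^{-1}(\mathrm{id}-Q_N)f(\ro z)$ is as required for $\ro$ small enough.
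\end{proof}

\begin{proposition}\label{embed}
Let $E=\ell_p\tens\ell_q$, where $1<p\leq q<\infty$. Let $Z$ be an $\ell_s$-sum, with $\dg(E)<s\leq\infty$, which coarse Lipschitz embeds into $E$. Suppose that $1\leq r<\infty$ and that $\ell_r$ is finitely representable in $Z$.
\begin{itemize}
\item[{\rm (a)}] If $\alpha=\e$, then $r\leq\max\{q,2\}$.
\item[{\rm (b)}] If $\alpha=\pi$, then $r\geq\min\{p,2\}$ and $s\leq q$.
\end{itemize}
\end{proposition}
\begin{proof}
By \eqref{blocks}, Lemma~\ref{midpoint} applies with $c=\dg(E)$, $P_N=R_{\{1,\ldots,N\}}$ and $Q_N=R_{\{N+1,N+2,\ldots\}}$. Let $L$ be the resulting constant. Fix $n\in\N$, take $\de>0$ small enough in terms of $r$, $n$ and $L$, and let $N$, $Z_0$ and $F\colon B_{Z_0}\to V:=\ker Q_N$ be given by that lemma. We shall use Proposition~\ref{linear} with the trivial cover of $B_{Z_0}$.

Let $P$ be the projection onto the first $N$ coordinates, in $\ell_p$ or in $\ell_q$, and let $P^\perp=\mathrm{id}-P$. Every $v\in V$ is the sum of
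$$
v'=(P\otimes\mathrm{id})v\in\ell_p^N\tens\ell_q\quad\mbox{and}\quad v''=(P^\perp\otimes P)v\in\ell_p\tens\ell_q^N,
$$
and both summands have norm at most $\n{v}$.

(a) Evaluate $v'$ at the points of a finite $\frac12$-net of the unit ball of $\ell_{p'}^N$, and $v''$ at those of a finite $\frac12$-net of the unit ball of $\ell_{q'}^N$. This defines finitely many operators $T$ of norm at most $1$, from $V$ into $\ell_q$ or $\ell_p$, with $\n{v}\leq4\max_T\n{Tv}$. Apply Proposition~\ref{linear} to $4F$ and the seminorms $v\mapsto\n{Tv}$. It embeds $\ell_r^n$ into $\ell_p$ or $\ell_q$ with distortion at most $120L$. Since $n$ is arbitrary, the assertion follows from \eqref{spectrum}.

(b) Choose finite sets $\{x_i\}\subset2B_{\ell_p^N}$ and $\{y_i\}\subset2B_{\ell_q^N}$ whose convex hulls contain the respective unit balls. For probability vectors $\lambda=(\lambda_i)$ and $\mu=(\mu_i)$ put
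$$
C_{\lambda,\mu}=\Bigl\{\sum_i\lambda_i\,x_i\otimes b_i+\sum_i\mu_i\,c_i\otimes y_i\colon b_i\in4LB_{\ell_q},\ c_i\in4LB_{\ell_p}\Bigr\}\subset V.
$$
Suppose that $v\in V$ and $\n{v}\leq3L$. By the definition of the projective norm, $v'$ is a convex combination of tensors $x\otimes b$ with $x\in B_{\ell_p^N}$ and $\n{b}\leq4L$. Write each $x$ as a convex combination of the $x_i$, collect terms, and treat $v''$ in the same way. We see that $v$ lies in some $C_{\lambda,\mu}$. The set of pairs $(\lambda,\mu)$ is compact, so there is a finite family $\mathcal{C}$ of sets $C_{\lambda,\mu}$ such that every $v\in3LB_V$ is within $1/n$ of one of them.

Apply Proposition~\ref{linear} to $F$ and $\mathcal{C}$, with $\e=1/n$ and with the norm as the only seminorm. Let $S$ be the resulting operator. Then $Se_1$ is within $1/n$ of some $C\in\mathcal{C}$. Hence there are $v_1,\ldots,v_n$, all in this same set $C$, with $\n{Se_j-v_j}\leq3/n$. Both $\ell_p$ and $\ell_q$ have type $t=\min\{p,2\}$, say with constant $K$. The weights $\lambda$ and $\mu$ are common to all the $v_j$, so the triangle inequality shows that the average of $\n{\sum_j\pm v_j}$ over all signs is at most $16LKn^{1/t}$. Therefore
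$$
\tfrac1{10}n^{1/r}\leq\E\Bigl\|\sum_{j=1}^n\pm Se_j\Bigr\|\leq16LKn^{1/t}+3.
$$
Letting $n\to\infty$ we obtain $r\geq t$.

It remains to show that $s\leq q$. For every $N$ and $u\in E$ we have
$$
\n{(P\otimes\mathrm{id})u}^q+\n{(P^\perp\otimes\mathrm{id})u}^q\leq\n{u}^q,\qquad\n{(\mathrm{id}\otimes P)u}^q+\n{(\mathrm{id}\otimes P^\perp)u}^q\leq\n{u}^q.
$$
Indeed, these inequalities say that two operators from $\ell_p\proj\ell_q$ into $E\oplus_qE$ are contractive. It suffices to check this on elementary tensors, where it follows from $p\leq q$. In both inequalities the first term is at least $\n{P_Nu}^q$. Since $\n{u-P_Nu}\leq\n{(P^\perp\otimes\mathrm{id})u}+\n{(\mathrm{id}\otimes P^\perp)u}$, we get
$$
\n{P_Nu}^q+2^{-q}\n{u-P_Nu}^q\leq\n{u}^q.
$$
If $s>q$, then Lemma~\ref{midpoint} applies with $c=q$, $Q_N=\mathrm{id}-P_N$ and $\de=1/2$. The resulting map sends an infinite $1$-separated subset of $B_{Z_0}$ onto an infinite, bounded, $\frac12$-separated subset of the finite-dimensional space $P_NE$. This is impossible.
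\end{proof}

\begin{proof}[Proof of Main Theorem (continued)]
Suppose that $E=\ell_p\tens\ell_q$ and $E_1=\ell_{p_1}\proj\ell_{q_1}$ are coarsely equivalent. Then every subspace of either space coarse Lipschitz embeds into the other. Proposition~\ref{embed}(b), applied to $Z=D(E)$ and $r=1$, shows that
\begin{equation}\label{dd}
\dg(E)\leq\dg(E_1).
\end{equation}

Assume first that $\alpha=\e$. Then $1<q<\dg(E)\leq\dg(E_1)<q_1$. The inequality $\dg(E_1)>1$ means that $1/p_1+1/q_1<1$, whence $q_1>2$. On the other hand, Proposition~\ref{embed}(a) applies to the embedding of $\ell_{q_1}$ into $E$ and gives $q_1\leq\max\{q,2\}$. This is a contradiction.

Thus $\alpha=\pi$, and the situation is symmetric. In particular, \eqref{dd} gives $\dg(E)=\dg(E_1)$. Since $q\geq p>\dg(E_1)$, we may apply Proposition~\ref{embed}(b) to the embeddings of $\ell_q$ and $\ell_p$ into $E_1$. We obtain $q\leq q_1$ and $p\geq\min\{p_1,2\}$, so by symmetry $q=q_1$. If $\dg(E)>1$, then the equality of the diagonal exponents gives $p=p_1$. If $\dg(E)=1$, then $p,p_1\leq2$, so $p\geq p_1$, and by symmetry $p=p_1$.
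\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Other tensor products}
Condition \eqref{pitt} is automatic when $1/\pt(X_i)+1/\pt(X_j)\geq1$ for all $i\neq j$. We record two consequences. The first shows that type and cotype pass to superreflexive coarse factors, although the tensor product itself has neither nontrivial type nor finite cotype.

\begin{theorem}
Let $X$ and $Y$ be separable infinite-dimensional spaces with Szlenk index at most $\omega$ and $1/\pt(X)+1/\pt(Y)\geq1$. Let $Z$ be a superreflexive coarse factor of a subspace of $X\inj Y$. If $X$ and $Y$ have type $p$, then $Z$ has every type smaller than $p$. If they have cotype $q$, then $Z$ has every cotype larger than $q$.
\end{theorem}
\begin{proof}
We may assume that $Z$ is infinite-dimensional. It is separable, because separability of Banach spaces is preserved by coarse equivalence. Hence $Z^\ast$ is separable and has an equivalent uniformly smooth norm, so $\Sz(Z^\ast)\leq\omega$. By the Maurey--Pisier theorem (see \cite{MS}), $\ell_r$ is finitely representable in $Z$ both when $r$ is the supremum of the types of $Z$ and when $r$ is the infimum of its cotypes. By Theorem~\ref{factor}, each of these two spaces $\ell_r$ is finitely representable in $X$ or in $Y$.
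\end{proof}

For example, a superreflexive coarse factor of any subspace of $\mathcal{K}(\ell_2)$ has type $2-\e$ and cotype $2+\e$ for all $\e\in(0,1)$.

\begin{theorem}
Let $2<p_i,q_j<\infty$ for $i\leq k$ and $j\leq m$. Let each $X_i$ be $\ell_{p_i}$ or $L_{p_i}[0,1]$, and let each $Y_j$ be $\ell_{q_j}$ or $L_{q_j}[0,1]$. If $X_1\inj\ldots\inj X_k$ and $Y_1\inj\ldots\inj Y_m$ are coarsely equivalent, then
$$
\{p_1,\ldots,p_k\}=\{q_1,\ldots,q_m\}.
$$
\end{theorem}
\begin{proof}
Each $Y_j$ is $2$-uniformly smooth, so $\pt(Y_j)\leq2$. The space $\ell_{p_i}$ is complemented in the first product, and hence is a coarse factor of the second. By Theorem~\ref{factor}, it is finitely representable in some $Y_j$, and therefore embeds into $L_{q_j}$. The Kadec--Pe\l czy\'nski theorem (see \cite{AK}) gives $p_i=q_j$. The reverse inclusion follows by symmetry.
\end{proof}

In particular, the spaces $\mathcal{K}(L_p,L_q)$ with $1<p<2<q<\infty$, all of which have Szlenk power type $2$, are uniformly homeomorphic only when they are linearly isometric. For three or more factors our method does not detect the multiplicities of the exponents, which leaves the following problem.

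\begin{problem}
Let $2<p<q<\infty$. Can $\ell_p\inj\ell_p\inj\ell_q$ and $\ell_p\inj\ell_q\inj\ell_q$ be uniformly homeomorphic?
\end{problem}

\begin{thebibliography}{99}
\bibitem{aharoni} I. Aharoni, \emph{Every separable metric space is Lipschitz equivalent to a subset of $c_0^+$}, Israel J. Math. \textbf{19} (1974), 284--291.
\bibitem{AK} F. Albiac and N. J. Kalton, \emph{Topics in Banach space theory}, Grad. Texts in Math. 233, Springer, 2006.
\bibitem{AF} A. Arias and J. D. Farmer, \emph{On the structure of tensor products of $\ell_p$-spaces}, Pacific J. Math. \textbf{175} (1996), 13--37.
\bibitem{BaL} F. P. Baudier and G. Lancien, \emph{Asymptotic and nonlinear geometries of Banach spaces and their interactions}, arXiv:2512.00817.
\bibitem{BL} Y. Benyamini and J. Lindenstrauss, \emph{Geometric nonlinear functional analysis, Vol.~1}, Amer. Math. Soc. Colloq. Publ. 48, 2000.
\bibitem{bourgain} J. Bourgain, \emph{Remarks on the extension of Lipschitz maps defined on discrete sets and uniform homeomorphisms}, Lecture Notes in Math. 1267, Springer, 1987, 157--167.
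\bibitem{causey} R. M. Causey, \emph{Power type asymptotically uniformly smooth and asymptotically uniformly flat norms}, arXiv:1705.05484.
\bibitem{dk} S. Draga and T. Kochanek, \emph{The Szlenk power type and tensor products of Banach spaces}, arXiv:1604.03461.
\bibitem{GR} L. Garc\'{\i}a-Lirola and M. Raja, \emph{On strong asymptotic uniform smoothness and convexity}, arXiv:1705.02020.
\bibitem{gkl} G. Godefroy, N. J. Kalton and G. Lancien, \emph{Szlenk indices and uniform homeomorphisms}, Trans. Amer. Math. Soc. \textbf{353} (2001), 3895--3918.
\bibitem{gorelik} E. Gorelik, \emph{The uniform nonequivalence of $L_p$ and $\ell_p$}, Israel J. Math. \textbf{87} (1994), 1--8.
\bibitem{JLPS} W. B. Johnson, J. Lindenstrauss, D. Preiss and G. Schechtman, \emph{Almost Fr\'echet differentiability of Lipschitz mappings between infinite-dimensional Banach spaces}, Proc. London Math. Soc. \textbf{84} (2002), 711--746.
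\bibitem{JLS} W. B. Johnson, J. Lindenstrauss and G. Schechtman, \emph{Banach spaces determined by their uniform structures}, Geom. Funct. Anal. \textbf{6} (1996), 430--470.
\bibitem{KR} N. J. Kalton and N. L. Randrianarivony, \emph{The coarse Lipschitz geometry of $\ell_p\oplus\ell_q$}, Math. Ann. \textbf{341} (2008), 223--237.
\bibitem{krivine} J.-L. Krivine, \emph{Sous-espaces de dimension finie des espaces de Banach r\'eticul\'es}, Ann. of Math. \textbf{104} (1976), 1--29.
\bibitem{MN} M. Mendel and A. Naor, \emph{Metric cotype}, Ann. of Math. \textbf{168} (2008), 247--298.
\bibitem{MS} V. D. Milman and G. Schechtman, \emph{Asymptotic theory of finite dimensional normed spaces}, Lecture Notes in Math. 1200, Springer, 1986.
\bibitem{ribe} M. Ribe, \emph{On uniformly homeomorphic normed spaces}, Ark. Mat. \textbf{14} (1976), 237--244.
\bibitem{ryan} R. A. Ryan, \emph{Introduction to tensor products of Banach spaces}, Springer, 2002.
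\bibitem{samuel} C. Samuel, \emph{Sur les sous-espaces de $\ell_p\hat{\hat{\otimes}}\ell_q$}, Math. Scand. \textbf{47} (1980), 247--250.
\bibitem{talagrand} M. Talagrand, \emph{Concentration of measure and isoperimetric inequalities in product spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{81} (1995), 73--205.
\end{thebibliography}

\end{document}
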